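\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bu}{{\boldsymbol u}}

\begin{document}

\title[The complexity of overflow in Gaussian networks]{The complexity of overflow in acyclic networks\\ of queues with correlated Gaussian inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an acyclic network of $k$ queues, fed by $n$ i.i.d.\ multivariate fractional Brownian motions with Hurst index $H$. We ask how accurately the exponential decay rate in $n$ of the overflow probability of a given queue can be computed.

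Let $\kappa$ be the condition number of the correlation matrix of the inputs. Discarding the correlations yields the decay rate up to a factor $O(\kappa)$ in polynomial time. We prove that this is essentially optimal: for every $\eps>0$, it is NP-hard to approximate the decay rate within a factor $\kappa^{1-\eps}$, and also within a factor $k^{H+1/2-\eps}$, even for in-trees. In particular, the tail exponent of a $k$-dimensional reflected Brownian motion cannot be approximated efficiently within a factor $k^{1-\eps}$, unless $\mathrm P=\mathrm{NP}$. If priorities are allowed, the hardness in $k$ persists for independent inputs. Finally, we show that the obstacle is the size of the network, and not the rarity of the event: in every fixed network, the overflow probability itself can be estimated with relative error $\eps$ in time polynomial in $n$ and $1/\eps$.
\end{abstract}

\maketitle

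\section{Introduction}

Gaussian fluid queues are a standard model for heavily aggregated traffic. Their appeal is tractability: when many sources share a single server, the decay rate of the overflow probability is given by a minimization over one variable. Much work has gone into finding a comparable result for networks, on which buffers and capacities could be dimensioned.

Progress has been limited. Mandjes and van Uitert \cite{MvU} bounded the decay rate for two queues in tandem, and Mandjes, Mannersalo and Norros \cite{MMN} studied the regime where this bound is not tight. Zubeldia and Mandjes \cite{ZM} extended the bound to acyclic networks with correlated inputs. Their bound is an optimization with two variables for each directed path into the queue, and it is tight under additional conditions. Large deviations principles hold in greater generality \cite{Maj}, but they leave a variational problem to be solved. Even for reflected Brownian motion, explicit solutions have been confined to special cases, such as the quadrant \cite{ADH} and certain symmetric problems in the octant \cite{LH}. By contrast, in-trees and related networks with independent inputs can be analyzed node by node \cite{Chang,BPT}.

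In this paper we show that the difficulty is intrinsic, and we measure it. In terms of the question asked, the closest work is that of Gamarnik \cite{Gam}, who proved that large-deviations rates are undecidable for general constrained random walks and for queues under generalized priority policies. Gamarnik and Katz \cite{GK} proved that stability of the Skorokhod problem is undecidable. These results do not apply to single-class acyclic networks, whose stability is trivial to check. Indeed, under uniformity conditions, steady-state means of single-class Brownian networks can be simulated at a cost almost linear in the dimension \cite{BCSG}. Provably efficient simulation of overflow is known for a single Gaussian queue \cite{DM,BL}.

\subsection{Our contribution}
Let $k$ be the number of nodes, let $\kappa$ be the condition number of the correlation matrix of the inputs, and let $Q_i^{(n)}$ be the steady-state content of queue $i$ with $n$ sources. We study $\PP(Q_i^{(n)}>nb)$ and its decay rate
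\[
I_i(b)\triangleq-\lim_{n\to\infty}\frac1n\log\PP\big(Q_i^{(n)}>nb\big).
\]
\begin{itemize}
\item[(i)] We determine how well $I_i(b)$ can be approximated in terms of $\kappa$. A factor $O(\kappa)$ is achieved by ignoring the correlations (Proposition \ref{prop:alg}). Our main result is that the factors $\kappa^{1-\eps}$ and $k^{H+1/2-\eps}$ are NP-hard to achieve (Theorem \ref{thm:hard}). This is so already for polynomially large $n$, so it also limits every simulation method.
\item[(ii)] For every fixed acyclic network, we give a fully polynomial randomized approximation scheme for the overflow probability itself (Theorem \ref{thm:fpras}). No tightness condition is needed.
\item[(iii)] For multi-class networks, which were raised as an open problem in \cite{ZM}, we show that the factor $k^{H+1/2-\eps}$ is NP-hard to achieve even with independent inputs (Theorem \ref{thm:prio}).
\end{itemize}

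\subsection{Organization of the paper}
Section \ref{sec:model} contains the model and the known results that we use. Section \ref{sec:main} states the main results, Section \ref{sec:example} treats priorities, and Section \ref{sec:concl} concludes. The proofs are in the appendices.

\section{Model and preliminaries}\label{sec:model}

\subsection{Queueing network}
We use the model of \cite{ZM}. The $k$ nodes form a directed acyclic graph. Node $j$ has an infinite buffer and serves at rate $n\mu_j$. A fraction $p_{l,j}$ of the output of node $l$ is sent to node $j$, where $\sum_jp_{l,j}\le1$, and the rest leaves the network. An \emph{in-tree} is a network in which every node but one, the root, sends all of its output to a single node.

The exogenous work arriving at node $j$ during $(-t,0]$ is $n\lambda_jt+nx_j(t)$, where $\lambda_j>0$ and $x_j$ is centered. Define
\[
c_j\triangleq\mu_j-\lambda_j-\sum_lp_{l,j}\mu_l,\qquad \gamma_j\triangleq c_j+\sum_lp_{l,j}\gamma_l .
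\]
Then $\gamma_j$ is the spare capacity of node $j$ per source, and we assume that $\gamma_j>0$ for all $j$.

Let $nZ_j(t)$ be the total input to node $j$ during $(-t,0]$, minus the capacity $n\mu_jt$. Let $nY_j(t)$ be the capacity left unused in this interval, so that the output is $n(\mu_jt-Y_j(t))$. By Reich's formula, the queue length at time $-t$ is $n(\sup_{u\ge t}Z_j(u)-Z_j(t))$. Conservation of work then gives
\begin{equation}\label{eq:rec}
Z_j(t)=x_j(t)-c_jt-\sum_lp_{l,j}Y_l(t),\qquad Y_j(t)=\sup_{u\ge0}Z_j(u)-\sup_{u\ge t}Z_j(u),
\end{equation}
and $Q_j^{(n)}=nF_j(x)$, where $F_j(x)\triangleq\sup_{u\ge0}Z_j(u)$. Note that $Y_j$ is nondecreasing and $Y_j(0)=0$.

Let $\Omega$ be the space of continuous $f:[0,\infty)\to\mathbb R$ with $f(0)=0$ and $f(t)/t\to0$ as $t\to\infty$, with norm $\|f\|_\Omega\triangleq\sup_t|f(t)|/(1+t)$. For $x\in\Omega^k$, induction along the network gives $Z_j(t)/t\to-\gamma_j$. Hence all suprema above are attained.

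\subsection{Gaussian arrival processes}
Fix a rational $H\in(0,1)$. We take
\[
x=n^{-1/2}\,\Sigma^{1/2}B,
\]
where $B$ is a vector of independent standard fractional Brownian motions (fBm) with Hurst index $H$, and $\Sigma$ is positive definite. This is the superposition of $n$ i.i.d.\ time-reversible multivariate fBm sources, as in \cite[Section 4]{ZM}, but with correlations of either sign. Let $\beta_-\le1\le\beta_+$ be the extreme eigenvalues of the correlation matrix $(\Sigma_{j,l}/\sqrt{\Sigma_{j,j}\Sigma_{l,l}})$, and let $\kappa\triangleq\beta_+/\beta_-$.

\subsection{Sample-path large deviations}
Let $\mathcal R\subset\Omega$ be the reproducing kernel Hilbert space of a standard fBm $B_1$, with norm $\|\cdot\|$. For a vector $f$ we write $\|f\|^2=\sum_\nu\|f_\nu\|^2$. By the Cauchy--Schwarz inequality, every $f\in\mathcal R$ satisfies
\begin{equation}\label{eq:cs}
\sum_\nu w_\nu f(t_\nu)\le\|f\|\,\mathbb V{\rm ar}\Big(\sum_\nu w_\nu B_1(t_\nu)\Big)^{1/2},\qquad\text{so that}\qquad |f(t)-f(s)|\le\|f\|\,|t-s|^H.
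\end{equation}
By the spectral representation of fBm, $\mathcal R$ consists of the real functions $f(t)=\int\frac{e^{\mathrm i\omega t}-1}{\mathrm i\omega}\psi(\omega)\,d\omega$ with $\int|\psi|^2|\omega|^{2H-1}d\omega<\infty$. Up to a constant factor, $\|f\|^2$ is the least value of this integral. We need two consequences. First, taking for $\psi$ the Fourier transform of an indicator,
\begin{equation}\label{eq:ramp}
\big\|\min\{(\,\cdot-s)^+,T\}\big\|^2\le C_HT^{2-2H}\qquad(s,T\ge0),
\end{equation}
for a constant $C_H$, with $C_{1/2}=1$. Second, if $H>1/2$, then $f$ is absolutely continuous, and Plancherel's identity gives
\begin{equation}\label{eq:sob}
\int_0^\infty\!\!\int_0^\infty\frac{|f'(t)-f'(s)|^2}{|t-s|^{2H}}\,ds\,dt\le C\|f\|^2 .
\end{equation}

The following facts can be found in \cite{Led}. Let $W=n^{-1/2}B$, where $B$ has $d$ coordinates. The generalized Schilder theorem states that $W$ satisfies a large deviations principle in $\Omega^d$ with rate function $\frac12\|f\|^2$. Moreover, let $\mathcal A$ be a closed symmetric set with $\PP(W\in\mathcal A)\ge1/2$. The Cameron--Martin formula and the Gaussian isoperimetric inequality give, for $g\in\mathcal R^d$ and $\rho>0$,
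\begin{align}
\PP(W\in g+\mathcal A)&\ge\tfrac12e^{-n\|g\|^2/2},\label{eq:CM}\\
\PP\big(W\notin\{f:\|f\|\le\rho\}+\mathcal A\big)&\le e^{-n\rho^2/2}.\label{eq:iso}
\end{align}

\subsection{Computational complexity}
A network is given by rational $\lambda,\mu,p,\Sigma$, written in binary, and $b$ is rational. An algorithm approximates $I$ \emph{within a factor $\Delta$} if it returns a number in $[I,\Delta I]$. We use two known results. Here $\chi$ denotes the chromatic number.

\begin{theorem}[Feige and Kilian \cite{FK}, Zuckerman \cite{Zuc}]\label{thm:Z}
For every $\delta>0$, it is NP-hard to distinguish $N$-vertex graphs with $\chi\le N^\delta$ from those with $\chi\ge N^{1-\delta}$.
\end{theorem}

\begin{theorem}[Applegate and Kannan \cite{AK}, Lov\'asz and Vempala \cite{LV}]\label{thm:LV}
The standard Gaussian measure of a polytope in $[-R,R]^D$, given by rational linear inequalities, can be estimated with relative error $\eps$ and failure probability $\eta$ in time polynomial in $R$, $1/\eps$, $\log(1/\eta)$ and the length of the input.
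\end{theorem}

\section{Main results}\label{sec:main}

We first express the queue length in terms of the inputs. We then give a simple approximation of the decay rate, and prove that it cannot be substantially improved. Finally, we turn to networks of fixed size.

\subsection{Overflow probability as a function of the arrival processes}
Fix a node $i$. Let $\mathcal P$ be the set of directed paths $\pi$ that end in $i$, including the trivial path $(i)$, and along which the product $\Pi_\pi$ of the routing fractions is positive. Let $\pi_1$ be the first node of $\pi$, and let $\pi_+$ be $\pi$ without that node. Define
\[
\mathcal T\triangleq\{\bt\in[0,\infty)^{\mathcal P}:t_\pi\ge t_{\pi_+}\text{ for }\pi\ne(i)\},\qquad
L_\bt(x)\triangleq\sum_{\pi\in\mathcal P}\Pi_\pi\big[x_{\pi_1}(t_\pi)-c_{\pi_1}t_\pi\big],
\]
and $\mathcal T_0\triangleq\{\bt\in\mathcal T:t_{(i)}=0\}$. The next lemma restates results of \cite[Sections 3.1--3.2]{ZM}. A short proof is given in Appendix \ref{app:lem}.

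\begin{lemma}\label{lem:rep}
For $x\in\Omega^k$,
\[
F_i(x)=\sup_{\bt\in\mathcal T}L_\bt(x)-\sup_{\bt\in\mathcal T_0}L_\bt(x),
\]
and there is $c>0$ such that $L_\bt(0)\le-c\max_\pi t_\pi$ on $\mathcal T$. The function $F_i$ is continuous, the limit $I_i(b)$ exists, and
\[
I_i(b)=\inf\big\{\tfrac12\|f\|^2:F_i(\Sigma^{1/2}f)\ge b\big\}.
\]
\end{lemma}

\subsection{An approximation that ignores the correlations}
For $a\in[0,\infty)^k$, define recursively $\phi_j(a)\triangleq a_j+\sum_lp_{l,j}\min\{\gamma_l,\phi_l(a)\}$. This is the excess input rate at node $j$ when each exogenous rate exceeds its mean by $a_j$. Let
\[
J\triangleq\inf\Big\{\frac{T^{2-2H}}2\sum_j\frac{a_j^2}{\Sigma_{j,j}}\ :\ T>0,\ a\ge0,\ T\big(\phi_i(a)-\gamma_i\big)\ge b\Big\}.
\]

\begin{proposition}\label{prop:alg}
We have $J/\beta_+\le I_i(b)\le C_HJ/\beta_-$. For every fixed $\eps>0$, the decay rate can be approximated within a factor $(1+\eps)C_H\kappa$ in polynomial time.
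\end{proposition}

The proof is given in Appendix \ref{app:alg}. It is elementary: it combines the traffic envelopes of Cruz \cite{Cruz} with linear overflow paths, as used for independent inputs in \cite{Chang}. The proposition serves as the benchmark for the next result.

\subsection{Optimality of the approximation}
The quantity $J$ does not involve the off-diagonal entries of $\Sigma$. Our main theorem says that, in the worst case, no efficient method makes significantly better use of them.

\begin{theorem}\label{thm:hard}
Fix $\eps\in(0,1)$. Given an in-tree with root $0$ and a number $\theta>0$, put $\Delta\triangleq\max\{\kappa,k^{H+1/2}\}^{1-\eps}$. It is NP-hard to distinguish between the following two cases.
\begin{itemize}
\item[(a)] $\PP(Q_0^{(n)}>n)\ge e^{-n\theta}$ for all $n\ge k^8$.
\item[(b)] $\PP(Q_0^{(n)}>n)\le e^{-n\theta\Delta}$ for all $n\ge k^8$.
\end{itemize}
\end{theorem}

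\begin{corollary}\label{cor}
Let $\eps>0$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates the decay rate within a factor $O(\kappa^{1-\eps})$, or within a factor $O(k^{H+1/2-\eps})$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized algorithm approximates $-\log\PP(Q_i^{(n)}>nb)$ within either factor in time polynomial in $n$ and the length of the input.
\end{corollary}

The proof of Theorem \ref{thm:hard} is given in Appendix \ref{app:hard}, and the corollary follows by applying the theorem with a smaller $\eps$.

The root of the hard network is fed by many long tandem lines, and it overflows only if all of them are busy. Each node of a line imposes a linear inequality on the input path, and the line forces these inequalities to be met in order. The same list of inequalities is repeated $m$ times. A path must therefore either meet the whole list at essentially one instant, or oscillate about $m$ times, which costs about $m^{1+2H}$. The lists are chosen so that the lines dealt with at one instant correspond to a product of independent sets of a graph. Cheap overflow paths then correspond to colorings with few colors. Amplifying a gap by graph products is a standard device, and the ordered constraints are reminiscent of common supersequence problems \cite{JL}.

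\begin{remark}
For $H=1/2$ and $n=1$, the queue lengths form a reflected Brownian motion in the sense of \cite{HR}, with a triangular reflection matrix and a nondegenerate covariance matrix. By scaling, $I_i(1)$ is the exponential tail rate of its $i$-th stationary marginal. This rate is NP-hard to approximate within a factor $k^{1-\eps}$.
\end{remark}

\begin{remark}
Corollary \ref{cor} applies to every proposed formula. Unless $\mathrm P=\mathrm{NP}$, any bound on the decay rate, including that of \cite{ZM}, is either intractable or off by these factors on some in-trees. The hard networks have some negative correlations, and their rates decrease geometrically along each line.
\end{remark}

\subsection{Networks of fixed size}
In Theorem \ref{thm:hard} the network grows. If it does not, then the overflow probability can be computed to any relative accuracy, although it is exponentially small in $n$.

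\begin{theorem}\label{thm:fpras}
Fix an acyclic network, a node $i$, and $b>0$. There is a randomized algorithm that, given $n$ and $\eps\in(0,1)$, estimates $\PP(Q_i^{(n)}>nb)$ with relative error at most $\eps$, with probability at least $3/4$, in time polynomial in $n$ and $1/\eps$.
\end{theorem}

The proof is given in Appendix \ref{app:fpras}. It starts from the description of overflow as a union of intersections, as in \cite{MvU,ZM}. After discretization, this becomes a union of polynomially many polytopes that overlap only in null sets, and we integrate over each of them. No most likely path has to be known.

\section{Example: independent inputs with priorities}\label{sec:example}

By Proposition \ref{prop:alg}, correlation is necessary for Theorem \ref{thm:hard}. However, a scheduling discipline can create correlation inside the network.

An \emph{entry node with priorities} has no inbound neighbors and serves two exogenous classes. The high class is served as if it were alone. The low class is a queue whose service capacity is what the high class leaves unused. Each class has its own routing fractions. This is the extreme case of generalized processor sharing in which one weight is zero.

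\begin{theorem}\label{thm:prio}
Consider acyclic networks in which entry nodes may have priorities, and all exogenous inputs are independent fBm\,s. For these networks, the two cases of Theorem \ref{thm:hard} are NP-hard to distinguish, with $\Delta=k^{(H+1/2)(1-\eps)}$.
\end{theorem}

The proof is given in Appendix \ref{app:prio}. While the low class is backlogged, the two outputs of an entry node fluctuate in opposite directions, and this supplies the correlations that the reduction needs.

\section{Conclusions}\label{sec:concl}

For acyclic networks with correlated fBm inputs, the best factor within which the decay rate can be efficiently approximated is $\kappa^{1-o(1)}$, unless $\mathrm P=\mathrm{NP}$. For each fixed network, even the probability itself is tractable. Some questions remain open.
\begin{itemize}
\item[(i)] Is there an approximation whose factor is polynomial in $k$ alone? If so, is $H+1/2$ the best exponent?
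\item[(ii)] Does Theorem \ref{thm:hard} hold when all rates are polynomially related?
\item[(iii)] The degree of the polynomial in Theorem \ref{thm:fpras} grows with the number of paths. Can it be made independent of the network?
\end{itemize}

\appendix

\section{Proof of Lemma \ref{lem:rep}}\label{app:lem}

Define $V_j(t)\triangleq\sup_{u\ge t}\{x_j(u)-c_ju+\sum_lp_{l,j}V_l(u)\}$. Induction in \eqref{eq:rec} gives $Y_j(t)=V_j(0)-V_j(t)$ and $F_j=V_j(0)-\sum_lp_{l,j}V_l(0)$. Unfolding the recursion for $V_i$ gives the formula for $F_i$.

Since $c_j=\gamma_j-\sum_lp_{l,j}\gamma_l$, we have
\[
-L_\bt(0)=\sum_\pi\Pi_\pi\gamma_{\pi_1}(t_\pi-t_{\pi_+})\ge c\max_\pi t_\pi,
\]
where $t_{(i)_+}\triangleq0$. As $L_{\boldsymbol 0}=0$, both suprema can be restricted to a bounded set, uniformly in a neighborhood of any $x\in\Omega^k$. Hence $F_i$ is continuous.

For $y>1$, replacing $f$ by $yf(\cdot/y)$ multiplies $F_i(\Sigma^{1/2}f)$ by $y$ and $\|f\|^2$ by $y^{2-2H}$. Thus the rate function has the same infimum over $\{F_i>b\}$ and over $\{F_i\ge b\}$, and Schilder's theorem completes the proof. \qed

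\section{Proof of Proposition \ref{prop:alg}}\label{app:alg}

If $x=\Sigma^{1/2}f$, then $\|f\|^2=\sum_{j,l}(\Sigma^{-1})_{j,l}\langle x_j,x_l\rangle$. This lies between $1/\beta_+$ and $1/\beta_-$ times $\sum_j\|x_j\|^2/\Sigma_{j,j}$.

\emph{Upper bound.} Let $(T,a)$ be feasible for $J$, and take $x_j(t)=a_j\min\{t,T\}$. By induction in \eqref{eq:rec}, $Z_j$ has slope $\phi_j(a)-\gamma_j$ on $[0,T]$ and slope $-\gamma_j$ afterwards. Hence $F_i(x)\ge b$, and \eqref{eq:ramp} gives $I_i(b)\le C_HJ/\beta_-$.

\emph{Lower bound.} Let $x\in\mathcal R^k$ satisfy $F_i(x)\ge b$, and put $a_j(T)\triangleq\|x_j\|T^{H-1}$. Each $\phi_j(a(T))$ is nonincreasing in $T$. We claim that
\begin{equation}\label{eq:env}
Z_j(s+T)-Z_j(s)\le T\big(\phi_j(a(T))-\gamma_j\big)\qquad(s\ge0,\ T>0).
\end{equation}
Suppose that this holds for an inbound neighbor $l$ of $j$. If $\phi_l(a(T))<\gamma_l$, then
\[
Y_l(s+T)-Y_l(s)\ge Z_l(s)-\sup_{T'\ge T}Z_l(s+T')\ge T\big(\gamma_l-\phi_l(a(T))\big).
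\]
In any case the left-hand side is nonnegative. Inserting these bounds and \eqref{eq:cs} into \eqref{eq:rec} proves \eqref{eq:env} for $j$. Now let $T$ maximize $Z_i$. Then $(T,a(T))$ is feasible for $J$, with value $\frac12\sum_j\|x_j\|^2/\Sigma_{j,j}$. This gives $I_i(b)\ge J/\beta_+$.

\emph{Computation.} The function $\phi_i$ is concave. For fixed $T$, the minimum $J(T)$ over $a$ is a convex quadratic program, with one auxiliary variable for each $\min\{\gamma_l,\phi_l\}$. Since $\phi_i(a)\le\sum_ja_j$,
\[
J(T)\ge\frac{T^{2-2H}(\gamma_i+b/T)^2}{2\,{\rm tr}\,\Sigma},\qquad\text{while}\qquad J(1)\le\frac{(\gamma_i+b)^2}{2\Sigma_{i,i}} .
\]
So we may assume that $|\log T|$ is at most polynomial in the input length. Also $J(yT)\le y^2J(T)$ for $y\ge1$. A geometric grid of polynomial size therefore gives $J$ with any fixed relative error. The eigenvalue $\beta_-$ can be approximated likewise in polynomial time. \qed

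\section{Proof of Theorem \ref{thm:hard}}\label{app:hard}

We first bound the number of oscillations of a cheap path. We then build a network from a graph, and estimate its overflow probability in the two cases of Theorem \ref{thm:Z}.

\subsection{Counting sign changes}
The following lemma is related to the variation embedding of Friz and Victoir \cite{FV}.

\begin{lemma}\label{lem:osc}
Let $f\in\mathcal R$ with $\|f\|\le\rho$ and $\rho\ge1$. Then $[0,\infty)$ can be split into at most $C\rho^{2/(1+2H)}$ intervals, on none of which $f(t)/(1+t)$ takes both a value $\ge1/4$ and a value $\le-1/4$. Here $C$ depends only on $H$.
\end{lemma}

\begin{proof}
Call $[s,u]$ a \emph{hump of height $y>0$} if it contains a point $t$ with $f(t)\ge y+\max\{f(s),f(u)\}$. We claim that humps $E_\nu$ of height $y$ with disjoint interiors satisfy
\begin{equation}\label{eq:hump}
y^2\sum_\nu|E_\nu|^{-2H}\le C\|f\|^2 .
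\end{equation}
If $H\le1/2$, the increments of fBm over the rising parts $[s_\nu,t_\nu]$ are nonpositively correlated. Applying \eqref{eq:cs} to these increments, with weights $w_\nu=|E_\nu|^{-2H}$, gives $y\sum w_\nu\le\|f\|(\sum w_\nu)^{1/2}$, as required. If $H>1/2$, note that $\int_E|f'-z|\ge y$ for every hump $E$ and every constant $z$: use the rising part if $z\le0$, and the falling part otherwise. Taking for $z$ the mean of $f'$ over $E$,
\[
y\le\frac1{|E|}\iint_{E^2}|f'(t)-f'(s)|\,ds\,dt\le|E|^H\Big(\iint_{E^2}\frac{|f'(t)-f'(s)|^2}{|t-s|^{2H}}\,ds\,dt\Big)^{1/2}.
\]
Summing over the humps and using \eqref{eq:sob} proves \eqref{eq:hump}.

Let $\tau_1$ be the first time at which $f(t)/(1+t)$ equals $\pm1/4$. Let $\tau_{\nu+1}$ be the first time after $\tau_\nu$ at which it reaches the opposite level. These times cut $[0,\infty)$ into half-open intervals with the required property, so it remains to count them. By \eqref{eq:cs}, they satisfy $1+\tau_\nu\le(4\rho)^{1/(1-H)}$.

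Each $\tau_\nu$ at the level $+1/4$, except possibly the first and the last, is the top of a hump $[\tau_{\nu-1},\tau_{\nu+1}]$. These humps have disjoint interiors. All but $O(1+\log\rho)$ of them lie inside one of the blocks $\{t:2^q\le1+t\le2^{q+1}\}$, $q\ge0$. The $P_q$ humps inside block $q$ have height $2^{q-1}$ and total length at most $2^q$. By \eqref{eq:hump} and convexity,
\[
P_q^{1+2H}\le C\rho^2\,2^{-(2-2H)q}.
\]
Summing the resulting bounds on $P_q$ over $q$ completes the proof.
\end{proof}

\subsection{The network}
Fix an integer $r\ge22/\eps$. Let $G$ be an instance of Theorem \ref{thm:Z} with $\delta=1/r$, on the vertex set $[N]=\{1,\dots,N\}$. We may assume that $N$ is large in terms of $r$ and $H$. We may also assume that no vertex is isolated: use $\delta/2$ and add a vertex adjacent to all others. Constants $C$ now depend only on $r$ and $H$. Put
\[
m\triangleq N^r,\qquad M\triangleq m^4,
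\]
and let $\zeta$ be a power of two with $\frac12m^{1/2-H}\le\zeta\le m^{1/2-H}$.

A \emph{test} is a triple $(h,u,v)$, where $h\in[r]$ and $u,v$ are adjacent vertices. For each $\bu\in[N]^r$ the network has a \emph{line}, which consists of $m$ \emph{rounds} in series. Each round is a series of nodes, one for every test $(h,u_h,v)$ with $h\in[r]$ and $v$ adjacent to $u_h$. Every node sends all of its output to the next node, and the last node of each line feeds the root $0$. Thus each line has at most $m^2$ nodes, and
\[
m^2\le k\le rNm^2 .
\]
We write $j^+$ for the successor of a line node $j$, and $j^-$ for its predecessor.

Let $W=n^{-1/2}B$ have one coordinate $W_{h,u}$ for each $(h,u)\in[r]\times[N]$, and one coordinate $W_j$ for each node. Define
\[
\xi_j\triangleq W_{h,u}-W_{h,v}+\zeta W_j\quad\text{if node $j$ has test }(h,u,v),\qquad \xi_0\triangleq m^{-3}W_0 .
\]
Let $s_j$ be $M$ raised to the distance from $j$ to the root. We set $x_j=s_j\xi_j$ and $\lambda_j=s_j$. We choose the service rates so that $c_j=s_j$ for line nodes and $c_0=-1$. Then all $\gamma_j$ are positive, $\Sigma$ is positive definite, and the network can be written down in polynomial time.

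From now on $Z_j$ and $Y_j$ are measured in units of $s_j$. Then \eqref{eq:rec} becomes
\begin{equation}\label{eq:norm}
Z_j(t)=\xi_j(t)-t-MY_{j^-}(t),\qquad Z_0(t)=\xi_0(t)+t-M\sum_{l:\,l^+=0}Y_l(t),
\end{equation}
where $Y_{j^-}=0$ for the first node of a line.

For $n=1$, the vector of the $\xi_j(1)$ over the line nodes has covariance matrix $\zeta^2\,{\rm Id}$ plus a positive semidefinite matrix with all diagonal entries equal to $2$. The input to the root is independent of it. Hence $\kappa\le1+2k/\zeta^2\le1+8rNm^{1+2H}$, and so
\begin{equation}\label{eq:size}
\max\{\kappa,k^{H+1/2}\}\le N^{r(1+2H)+3}.
\end{equation}

Let $\mathcal A$ be the set of paths all of whose coordinates have $\|\cdot\|_\Omega\le m^{-6}$. There are at most $m^3$ coordinates. For $n\ge k^8\ge m^{16}$, Chebyshev's inequality gives $\PP(W\notin\mathcal A)\le Cm^{15}/n\le1/2$. If $W\in f+\mathcal A$, then every node $j$ with test $(h,u,v)$ satisfies
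\begin{equation}\label{eq:err}
\big|\xi_j(t)-f_{h,u}(t)+f_{h,v}(t)-\zeta f_j(t)\big|\le m^{-4}(1+t).
\end{equation}

\subsection{Small chromatic number}\label{app:yes}
Suppose that $G$ is properly colored with at most $N^{1/r}$ colors. Number the $r$-tuples of colors as $\sigma=1,\dots,S$, where $S\le N$. Let $\psi_\sigma$ be the tent function supported on $[2\sigma,2\sigma+2]$, with peak $4\sigma$ at $2\sigma+1$. Let $g_{h,u}$ be the sum of the $\psi_\sigma$ over the tuples whose $h$-th entry is the color of $u$. All other coordinates of $g$ are zero. By \eqref{eq:ramp}, $\|g_{h,u}\|\le CS^2$, so $\|g\|^2\le CN^5$. We show that the root overflows whenever $W\in g+\mathcal A$.

Fix a line $\bu$, and number its nodes $1,\dots,\ell$ in the direction of flow. Let $\sigma$ be the tuple of colors of $\bu$. For a node $j$ of the line with test $(h,u_h,v)$, put
\[
z_j(t)\triangleq g_{h,u_h}(t)-g_{h,v}(t)-t .
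\]
On $[0,2\sigma]$ we have $z_j\le2\sigma-2$. The vertices $u_h$ and $v$ have different colors, so on $[2\sigma,2\sigma+1]$ we have $z_j(t)=\psi_\sigma(t)-t$. This function does not depend on $j$, and it increases from $-2\sigma$ to $2\sigma-1$. For $\nu=1,\dots,\ell+1$, let $\tau_\nu$ be the point of $[2\sigma,2\sigma+1]$ at which it equals $2\sigma-1-(\nu-1)/\ell$. Then $\tau_1>\dots>\tau_{\ell+1}\ge2$, and
\[
z_j(\tau_j)\ge z_j(t)+1/\ell\qquad\text{for all }t\le\tau_{j+1}.
\]

We claim that $Y_j(\tau_{j+1})=0$ for every $j$. By induction, $Y_{j^-}$ vanishes on $[0,\tau_j]$. On this interval, \eqref{eq:norm} and \eqref{eq:err} give
\[
|Z_j-z_j|\le m^{-4}(2N+2)<\frac1{2\ell}.
\]
Hence $Z_j(\tau_j)>Z_j(t)$ for all $t\le\tau_{j+1}$, and the claim follows from \eqref{eq:rec}.

The last node of every line therefore has $Y_l(2)=0$, so $Z_0(2)=2+\xi_0(2)>1$. By \eqref{eq:CM},
\begin{equation}\label{eq:yes}
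\PP\big(Q_0^{(n)}>n\big)\ge\exp\big(-nN^6\big).
\end{equation}

\subsection{Large chromatic number}\label{app:no}
Suppose that $\chi(G)\ge N^{1-1/r}$. Define $\rho$ by $\rho^2=2N^{r(1+2H)-13}$, so that $1\le\rho\le m^2$. Assume that $W\in f+\mathcal A$ with $\|f\|\le\rho$, and that $\sup Z_0>1$. We derive a contradiction in three steps.

\emph{Step 1: the tests are met in order.} By \eqref{eq:cs} and \eqref{eq:err}, we have $|\xi_j(t)|\le m^3(1+t)$ for line nodes. Also $|\xi_0(t)|\le(1+t)/100$. Choose $t_0$ with $Z_0(t_0)>1$. Then \eqref{eq:norm} gives
\[
t_0>0.495\,(1+t_0),\qquad Y_l(t_0)\le\frac{2(1+t_0)}M\quad\text{whenever }l^+=0 .
\]
Going upstream, let $t_j$ be a maximizer of $Z_j$ on $[t_{j^+},\infty)$. The times $t_j$ are monotone along each line. By \eqref{eq:rec} and $\sup Z_j\ge0$, we have $Z_j(t_j)\ge-Y_j(t_{j^+})$. That is,
\begin{equation}\label{eq:key}
\xi_j(t_j)\ge t_j+MY_{j^-}(t_j)-Y_j(t_{j^+}).
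\end{equation}
We claim that $Y_j(t_{j^+})\le(1+t_{j^+})/100$ for every line node. This holds for the last nodes. If it holds for $j$, then \eqref{eq:key} gives $MY_{j^-}(t_j)\le(m^3+1)(1+t_j)$, so it holds for $j^-$. Since $t_j\ge t_0$, it now follows from \eqref{eq:key} that
\[
\xi_j(t_j)\ge0.485\,(1+t_j).
\]
Call a line node $j$ \emph{corrupted} if $\zeta\|f_j\|>1/10$. There are at most $100\zeta^2\rho^2\le200N^{2r-13}$ corrupted nodes. By \eqref{eq:cs} and \eqref{eq:err}, every other line node $j$, with test $(h,u,v)$, satisfies
\begin{equation}\label{eq:pass}
\frac{f_{h,u}(t_j)-f_{h,v}(t_j)}{1+t_j}\ge\frac14 .
\end{equation}

\emph{Step 2: most lines complete a round within one interval.} Apply Lemma \ref{lem:osc} to $f_{h,u}-f_{h,v}$ for every test, and take the common refinement of the partitions. Since $13/(1+2H)>13/3$, the number of intervals is
\[
P\le CN^2\rho^{2/(1+2H)}\le CN^{r-7/3}.
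\]
Call a round \emph{clean} if it has no corrupted node and all of its times $t_j$ lie in one interval. By monotonicity, fewer than $P\le m/2$ rounds of a line have times in more than one interval. A line without a clean round thus has at least $m/2$ corrupted nodes. So there are at most $400N^{r-13}$ such lines.

\emph{Step 3: each interval serves few lines.} Suppose that two lines $\bu$ and $\boldsymbol v$ have clean rounds in the same interval. Then $u_h$ and $v_h$ are nonadjacent for every $h$. Otherwise, \eqref{eq:pass} for the tests $(h,u_h,v_h)$ and $(h,v_h,u_h)$ would contradict the choice of the partition. Thus the lines with a clean round in a given interval lie in a product of $r$ independent sets.

Remove from $G$ independent sets with more than $2N^{1/r}$ vertices for as long as possible, and let $U$ be the set of remaining vertices. Fewer than $\frac12N^{1-1/r}$ sets are removed. Since $\chi(G)\ge N^{1-1/r}$, we have $|U|\ge\frac12N^{1-1/r}$. Independent subsets of $U$ have at most $2N^{1/r}$ vertices, so each interval serves at most $2^rN$ lines of $U^r$. Counting the lines of $U^r$ gives
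\[
2^{-r}N^{r-1}\le400N^{r-13}+2^rNP\le CN^{r-4/3},
\]
which is false for large $N$.

Hence the root does not overflow on $\{f:\|f\|\le\rho\}+\mathcal A$. By \eqref{eq:iso},
\begin{equation}\label{eq:no}
\PP\big(Q_0^{(n)}>n\big)\le\exp\big(-nN^{r(1+2H)-13}\big).
\end{equation}

\subsection{Conclusion}
Take $\theta=N^6$, and let $K$ be the right-hand side of \eqref{eq:size}. The exponents in \eqref{eq:yes} and \eqref{eq:no} differ by the factor
\[
N^{r(1+2H)-19}=KN^{-22}\ge K^{1-22/r}\ge K^{1-\eps}\ge\Delta .
\]
So the two cases of Theorem \ref{thm:Z} lead to cases (a) and (b), respectively. \qed

\section{Proof of Theorem \ref{thm:fpras}}\label{app:fpras}

Constants $c,C$ now depend on the network, on $b$ and on $H$. Write $p_n\triangleq\PP(F_i(x)>b)$. By Proposition \ref{prop:alg}, $I_i(b)$ is finite. Moreover, each $p_n$ is positive, because the open set $\{F_i>b\}$ contains a path of finite cost. So $p_n\ge e^{-C_0n}$ for all $n$, for some $C_0\ge1$. Put $\Lambda\triangleq C_0n+\log(1/\eps)$, so that $e^{-\Lambda}\le\eps p_n$.

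Let $\alpha\triangleq H/2$ and $\alpha'\triangleq(1+H)/2$, and define
\[
\|x\|_*\triangleq\max_j\ \sup_{0\le s<t}\frac{|x_j(t)-x_j(s)|}{(t-s)^\alpha(1+t)^{\alpha'-\alpha}} .
\]
By self-similarity, the $\alpha$-H\"older seminorm of fBm on $[0,2^q]$ has mean $C2^{q(H-\alpha)}$. Summing over $q\ge0$ shows that $\|B\|_*$ is almost surely finite. By Fernique's theorem, $\PP(\|x\|_*>K)\le e^{-\Lambda}$ for $K=C\sqrt\Lambda\ge1$.

\emph{Step 1: small changes of the threshold are harmless.} Suppose that $\|x\|_*\le K$ and $F_i(x)\ge b/2$, and let $t$ maximize $Z_i$. If $t\le1$, then $b/2\le x_i(t)+|c_i|t\le CKt^\alpha$. Hence $\min\{t,1\}\ge t_*\triangleq(c/K)^{1/\alpha}$.

Let $0<\delta\le b/2$. Let $v$ be the path with $v_i(t)=(2\delta/t_*)\min\{t,1\}$ and all other coordinates zero. Adding $v$ to $x$ does not affect the upstream nodes, so it increases $F_i$ by at least $2\delta$. Thus $v$ shifts the set $E\triangleq\{F_i>b-\delta,\ \|x\|_*\le K\}$ into $\{F_i>b+\delta\}$.

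Since $\Sigma$ is positive definite, \eqref{eq:ramp} shows that the Cameron--Martin norm of $v$ for the law of $x$ is some $\rho\le C\sqrt n\,\delta/t_*$. For a standard normal variable $\mathcal N$, the Cameron--Martin formula gives
\[
\PP(F_i>b+\delta)\ge\mathbb E\big[\mathbf 1_E\,e^{-\rho\mathcal N-\rho^2/2}\big]\ge e^{-\rho\sqrt{2\Lambda}-\rho^2/2}\big(\PP(E)-e^{-\Lambda}\big).
\]
Take $\delta=c\,\eps t_*/\sqrt{n\Lambda}$, with $c$ so small that the exponential factor is at least $1/(1+\eps)$. Then
\begin{equation}\label{eq:anti}
\PP(b-\delta<F_i\le b+\delta)\le3\eps p_n .
\end{equation}

\emph{Step 2: discretization.} Let $\|x\|_*\le K$. By Lemma \ref{lem:rep}, $L_\bt(x)<0$ whenever $\max_\pi t_\pi>T\triangleq CK^{1/(1-\alpha')}$. So both suprema in that lemma can be restricted to $[0,T]^{\mathcal P}$. Rounding all times down to multiples of $h\le1$ preserves $\mathcal T$ and $\mathcal T_0$, and changes $L_\bt(x)$ by at most $CKTh^\alpha$. Choose $h$ so that this is at most $\delta/8$, with $1/h$ an integer that is polynomial in $n$ and $1/\eps$.

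The values of $x$ on the grid are linear functions of a standard Gaussian vector $z\in\mathbb R^D$, where $D\le kT/h$. Let $R\triangleq\lceil\sqrt{2\Lambda+2\log(2D)}\,\rceil$, so that $\PP(z\notin[-R,R]^D)\le e^{-\Lambda}$. By approximating the square root of the covariance matrix, we can compute in polynomial time, for each grid point $\bt$, a rational affine function $\tilde L_\bt(z)$ that is within $\delta/8$ of $L_\bt(x)$ on $[-R,R]^D$. Put
\[
\tilde F\triangleq\max_{\bt\in\mathcal T}\tilde L_\bt-\max_{\bt\in\mathcal T_0}\tilde L_\bt ,
\]
where $\bt$ ranges over the grid points. Then $|\tilde F-F_i|\le\delta/2$ whenever $\|x\|_*\le K$ and $z\in[-R,R]^D$. By \eqref{eq:anti},
\[
\big|\PP\big(\tilde F\ge b,\ z\in[-R,R]^D\big)-p_n\big|\le5\eps p_n .
\]

\emph{Step 3: decomposition into polytopes.} There are at most $(1+T/h)^{|\mathcal P|}$ grid points, which is polynomial in $n$ and $1/\eps$. For each distinct function $\tilde L$ among the $\tilde L_\bt$, consider the polytope
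\[
\big\{z\in[-R,R]^D:\ \tilde L(z)\ge\tilde L_\bt(z)\ \ \forall\,\bt\in\mathcal T,\quad \tilde L(z)\ge\tilde L_\bt(z)+b\ \ \forall\,\bt\in\mathcal T_0\big\},
\]
again with $\bt$ on the grid. The union of these polytopes is $\{\tilde F\ge b\}\cap[-R,R]^D$. Two of them meet only where two distinct affine functions agree, which is a null set.

We estimate the measure of each polytope with relative error $\eps$ by Theorem \ref{thm:LV}, with failure probabilities that sum to at most $1/4$, and add the estimates. The result has relative error at most $11\eps$. Replacing $\eps$ by $\eps/11$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:prio}}\label{app:prio}

We modify the network of Appendix \ref{app:hard}. Let $s\triangleq\sum_js_j$ and $\Gamma\triangleq m^{\lceil8/H\rceil}$. For each $(h,u)\in[r]\times[N]$, add an entry node with priorities, and add a coordinate $W'_{h,u}$ to $W$. In units of $ns$, this node has service rate $\Gamma+1$, high-class arrivals $t+W_{h,u}(t)$, and low-class arrivals $(\Gamma-1)t+W'_{h,u}(t)$.

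The high-class queue length at time $-t$ is
\[
q_{h,u}(t)=\sup_{t'\ge t}\big\{W_{h,u}(t')-W_{h,u}(t)-\Gamma(t'-t)\big\}.
\]
Put $w_{h,u}(t)\triangleq q_{h,u}(t)-q_{h,u}(0)$. During $(-t,0]$, the high class has output $t+W_{h,u}(t)+w_{h,u}(t)$, and it leaves the capacity $\Gamma t-W_{h,u}(t)-w_{h,u}(t)$ unused. The low class therefore has net input
\[
Z'_{h,u}(t)=W'_{h,u}(t)+W_{h,u}(t)+w_{h,u}(t)-t
\]
and output $\Gamma t-W_{h,u}(t)-w_{h,u}(t)-Y'_{h,u}(t)$, where $Y'_{h,u}$ is obtained from $Z'_{h,u}$ as in \eqref{eq:rec}.

A line node $j$ with test $(h,u,v)$ now has the exogenous noise $s_j\zeta W_j$ only. It receives the fraction $s_j/s$ of the high-class output of $(h,u)$, and the same fraction of the low-class output of $(h,v)$. We set $\mu_j=\lambda_j+(\Gamma+2)s_j+\mu_{j^-}$, with $\mu_{j^-}=0$ for first nodes, and we keep $c_0=-1$. All exogenous inputs are independent, and the network is stable. The equation for $Z_0$ in \eqref{eq:norm} is unchanged, while
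\[
Z_j(t)=\xi_j(t)-t-MY_{j^-}(t)-Y'_{h,v}(t),\qquad \xi_j\triangleq W_{h,u}-W_{h,v}+\zeta W_j+w_{h,u}-w_{h,v}.
\]

Suppose that $W\in f+\mathcal A$ with $\|f\|\le m^2$. For all $y\ge0$ we have $m^2y^H\le m^{-6}+(\Gamma-1)y$. Together with \eqref{eq:cs}, this gives $0\le q_{h,u}(t)\le3m^{-6}(1+t)$. Hence $|w_{h,u}(t)|\le3m^{-6}(1+t)$, and \eqref{eq:err} remains valid.

In Appendix \ref{app:no}, the new term $Y'_{h,v}\ge0$ only strengthens \eqref{eq:key}. So \eqref{eq:no} still holds.

In Appendix \ref{app:yes}, we give $g$ the new coordinates $g'_{h,u}(t)\triangleq10N\min\{(t-2S-2)^+,1\}$. We still have $\|g\|^2\le CN^5$. On $g+\mathcal A$, we have $Z'_{h,u}\le4N+1$ on $[0,2S+2]$, while $Z'_{h,u}(2S+3)\ge8N-4$. Thus $Y'_{h,u}$ vanishes on $[0,2S+2]$, and the proof of \eqref{eq:yes} applies without change.

Only $rN$ nodes were added, so the bound on $k$ in \eqref{eq:size} still holds, and the proof concludes as before. \qed

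\begin{thebibliography}{99}

\bibitem{AK} D. Applegate and R. Kannan. Sampling and integration of near log-concave functions. \emph{Proc. STOC}, 156--163, 1991.

\bibitem{ADH} F. Avram, J. G. Dai and J. J. Hasenbein. Explicit solutions for variational problems in the quadrant. \emph{Queueing Systems} 37, 259--289, 2001.

\bibitem{BPT} D. Bertsimas, I. Ch. Paschalidis and J. N. Tsitsiklis. On the large deviations behavior of acyclic networks of G/G/1 queues. \emph{Ann. Appl. Probab.} 8, 1027--1069, 1998.

\bibitem{BCSG} J. Blanchet, X. Chen, N. Si and P. W. Glynn. Efficient steady-state simulation of high-dimensional stochastic networks. \emph{Stochastic Systems} 11, 174--192, 2021.

\bibitem{BL} J. Blanchet and C. Li. Efficient simulation for the maximum of infinite horizon discrete-time Gaussian processes. \emph{J. Appl. Probab.} 48, 467--489, 2011.

\bibitem{Chang} C.-S. Chang. Sample path large deviations and intree networks. \emph{Queueing Systems} 20, 7--36, 1995.

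\bibitem{Cruz} R. L. Cruz. A calculus for network delay, Part I: Network elements in isolation. \emph{IEEE Trans. Inform. Theory} 37, 114--131, 1991.

\bibitem{DM} A. B. Dieker and M. Mandjes. Fast simulation of overflow probabilities in a queue with Gaussian input. \emph{ACM Trans. Model. Comput. Simul.} 16, 119--151, 2006.

\bibitem{FK} U. Feige and J. Kilian. Zero knowledge and the chromatic number. \emph{J. Comput. System Sci.} 57, 187--199, 1998.

\bibitem{FV} P. Friz and N. Victoir. A variation embedding theorem and applications. \emph{J. Funct. Anal.} 239, 631--637, 2006.

\bibitem{Gam} D. Gamarnik. On the undecidability of computing stationary distributions and large deviation rates for constrained random walks. \emph{Math. Oper. Res.} 32, 257--265, 2007.

\bibitem{GK} D. Gamarnik and D. Katz. Stability of Skorokhod problem is undecidable. arXiv:1007.1694, 2010.

\bibitem{HR} J. M. Harrison and M. I. Reiman. Reflected Brownian motion on an orthant. \emph{Ann. Probab.} 9, 302--308, 1981.

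\bibitem{JL} T. Jiang and M. Li. On the approximation of shortest common supersequences and longest common subsequences. \emph{SIAM J. Comput.} 24, 1122--1139, 1995.

\bibitem{Led} M. Ledoux. Isoperimetry and Gaussian analysis. In \emph{Lecture Notes in Math.} 1648, 165--294. Springer, 1996.

\bibitem{LH} Z. Liang and J. J. Hasenbein. Optimal paths in large deviations of symmetric reflected Brownian motion in the octant. arXiv:1208.1971, 2012.

\bibitem{LV} L. Lov\'asz and S. Vempala. Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. \emph{Proc. FOCS}, 57--68, 2006.

\bibitem{Maj} K. Majewski. Large deviations for multi-dimensional reflected fractional Brownian motion. \emph{Stoch. Stoch. Rep.} 75, 233--257, 2003.

\bibitem{MMN} M. Mandjes, P. Mannersalo and I. Norros. Large deviations of Gaussian tandem queues and resulting performance formulae. CWI Report PNA-E0412, 2004.

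\bibitem{MvU} M. Mandjes and M. van Uitert. Sample-path large deviations for tandem and priority queues with Gaussian inputs. \emph{Ann. Appl. Probab.} 15, 1193--1226, 2005.

\bibitem{ZM} M. Zubeldia and M. Mandjes. Large deviations for acyclic networks of queues with correlated Gaussian inputs. arXiv:2008.12999, 2020.

\bibitem{Zuc} D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. \emph{Theory of Computing} 3, 103--128, 2007.

\end{thebibliography}

\end{document}
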